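# A short proof of homology stability for symplectic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R$ be a commutative ring of finite stable rank $s$. We prove that $H_i(\mathrm{Sp}_{2n}(R))\to H_i(\mathrm{Sp}_{2n+2}(R))$ is surjective for $2n\ge 3i+s+2$ and bijective for $2n\ge 3i+s+4$, with any constant coefficients. This contains the stability theorem of Mirzaii and van der Kallen. The proof starts from the definition of stable rank and uses only textbook topology and group homology. It needs no complex of isotropic sequences, hyperbolic sequences or disordered arcs.

## 1. Introduction

Throughout, $R$ is a nonzero commutative ring of finite stable rank $s=\mathrm{sr}(R)\ge1$. Thus for every unimodular row $(c_1,\dots,c_s,c)$ there are $t_j\in R$ such that $(c_1+t_1c,\dots,c_s+t_sc)$ is unimodular.

**Theorem A.** *For every abelian group $L$, the stabilization map*
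$$H_i(\mathrm{Sp}_{2n}(R);L)\longrightarrow H_i(\mathrm{Sp}_{2n+2}(R);L)$$
*is surjective if $2n\ge 3i+s+2$ and bijective if $2n\ge 3i+s+4$.*

### Previous results

Charney [1] proved stability for Dedekind domains. Mirzaii and van der Kallen [5, Theorem 6.1] proved it for all $R$ as above, with surjectivity for $n\ge 2i+s+2$ and bijectivity for $n\ge 2i+s+3$. Theorem A contains both ranges. Their proof starts from van der Kallen's connectivity theorem for unimodular sequences [13]. It uses a nerve theorem for posets to pass to isotropic and then to hyperbolic sequences, and ends with Charney's spectral sequence argument. For extensions to unitary groups see [6] and [2].

The best general range known to us is due to Sierra and Wahl [11, Theorem A]. They obtain surjectivity for $2n\ge 3i+2\,\mathrm{usr}(R)+2$ and bijectivity for $2n\ge 3i+2\,\mathrm{usr}(R)+4$, where $\mathrm{usr}(R)\ge s$ is the unitary stable rank. They pass from a version of van der Kallen's theorem to complexes of non-separating and then disordered algebraic arcs. They then prove a cancellation theorem, construct a braided monoidal structure, and apply a general stability machine.

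Better ranges are known for principal ideal domains [11], fields other than $\mathbb F_2$ [12], and local rings with infinite residue field [10]. We do not recover those, and we do not treat twisted coefficients.

### What is new

The earlier proofs for general rings prescribe the pairings between the vertices of a simplex, so that the group acts transitively on simplices. Much of their work goes into the connectivity of the resulting complexes.

We drop transitivity. In a *relative* spectral sequence it is enough that the group and the subgroup have *the same orbits*. For complexes of unimodular sequences in affine subspaces, both sets of orbits are simply the set of all Gram matrices. The stabilizers are then stabilizers of arbitrary frames, so we run the induction over all of these at once.

A weak connectivity bound suffices for this, and we prove it directly. One numerical invariant controls every estimate, and the stable range condition is used once, in Lemma 1. As a by-product, $2\,\mathrm{usr}(R)$ is replaced by $\mathrm{sr}(R)$ in the Sierra–Wahl range.

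Several ingredients are borrowed ideas, though we prove what we use:

- The filtration in Lemma 2 follows van der Kallen [13].
- Deducing transitivity from connectedness follows Galatius and Randal-Williams [3].
- Stabilizing one vector at a time appears in [9, 10, 11], and orbits indexed by Gram matrices appear in [9].
- The relative spectral sequence goes back to Vogtmann [14].
- Showing that one map of relative groups is both onto and zero is the strategy of Randal-Williams for mapping class groups [7]; see also [15, §2].

Sections 2–4 contain the whole proof. An appendix, not needed for Theorem A, reproves the connectivity of the isotropic poset, the case of Charney's conjecture settled in [5].

## 2. Frames

Let $V$ be a finitely generated free $R$-module with a perfect alternating form $h$. For a finite list $A=(a_1,\dots,a_k)$ in $V$, let $A^\perp$ be the kernel of
$$V\to R^k,\qquad x\mapsto (h(a_1,x),\dots,h(a_k,x)).$$
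Call $A$ a *frame* if this map is onto. Equivalently, $A$ is a basis of a free direct summand of $V$. The empty list is a frame, and no condition is put on the pairings $h(a_j,a_l)$. Juxtaposition, as in $Av$ or $A\sigma$, denotes concatenation.

Let $G_A\subseteq \mathrm{Sp}(V)$ be the subgroup fixing every vector of $A$. It preserves every coset of $A^\perp$.

The transvection $T_a(x)=x+h(a,x)a$ is symplectic, and lies in $G_A$ if $a\in A^\perp$. We have $T_{-a}=T_a$ and $gT_ag^{-1}=T_{ga}$ for $g\in\mathrm{Sp}(V)$. Moreover,
$$h(u,v)=1\quad\Longrightarrow\quad T_{u-v}(v)=u. \tag{1}$$

For finite lists $A,B$, let $\rho(A,B)$ be the largest $r$ for which there are
$$x_1,\dots,x_r\in A^\perp,\qquad y_1,\dots,y_r\in B^\perp,\qquad h(x_j,y_l)=\delta_{jl}. \tag{2}$$
Then $\rho(A,B)=\rho(B,A)$, and lengthening a list cannot increase $\rho$.

**Lemma 1.** *If $Av$ is a frame and $\rho(A,B)\ge r>s$, then $\rho(Av,B)\ge r-1$.*

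*Proof.* Take $x_j,y_j$ as in (2), and $z\in A^\perp$ with $h(v,z)=1$. The vector
$$z'=z-\sum_{j\le s}h(z,y_j)x_j\in A^\perp$$
is orthogonal to $y_1,\dots,y_s$, and the row $(h(v,x_1),\dots,h(v,x_s),h(v,z'))$ is unimodular. By the stable range condition, we can add multiples of $z'$ to $x_1,\dots,x_s$ so that $(h(v,x_1),\dots,h(v,x_s))$ becomes unimodular. The matrix $(h(x_j,y_l))$ is now unitriangular.

Add a combination of $x_1,\dots,x_s$ to $x_r$ to make $h(v,x_r)=1$. Then add multiples of $x_r$ to $x_1,\dots,x_{r-1}$ to make them orthogonal to $v$. The matrix $(h(x_j,y_l))$ is still invertible, so replacing the $y_l$ by linear combinations of them restores (2). Discard $x_r$ and $y_r$. ∎

We use the lemma as follows: *extending a frame in either argument by one vector lowers a lower bound for $\rho$ by one, as long as the new bound is at least $s$.*

## 3. The complex of frames

For a frame $A$ and a subset $S\subseteq V$, let $X(A,S)$ be the simplicial complex of nonempty finite subsets $\sigma\subseteq S$ such that $A\sigma$ is a frame.

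As usual, $(-1)$-connected means nonempty, and $d$-connected is no condition for $d<-1$. If $d\ge0$, $\sigma$ is a simplex with $k$ vertices, and $N$ is a $(d-k)$-connected complex, then
$$\text{the pair }(\sigma*N,\ \partial\sigma*N)\text{ is $d$-connected.} \tag{3}$$
Indeed, the join $\sigma*N$ is contractible, and $\partial\sigma*N=S^{k-2}*N$ is $(d-1)$-connected.

**Lemma 2.** *Let $A$ be a frame, $B$ a finite list, $S$ a coset of $B^\perp$, and $d\ge-1$. If $\rho(A,B)\ge 2d+s+2$, then $X=X(A,S)$ is $d$-connected.*

*Proof.* We use induction on $d$. Put $r=2d+s+2\ge1$ and take $x_j,y_j$ as in (2). Since $S+Ry_r=S$, the function $h(-,x_r)$ takes every value on $S$. Choose $w\in S$ with $h(w,x_r)=1$. Put $S_0=S\cap x_r^\perp$, which is a coset of $(Bx_r)^\perp$, and let $X_0=X(A,S_0)$.

Appending $w$ to a frame orthogonal to $x_r$ gives a frame. Hence $w$ is a vertex of $X$, which settles $d=-1$, and $X$ contains the cone $w*X_0$. For $d\ge0$ it therefore suffices to show that $(X,X_0)$ is $d$-connected.

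Let $X_k\subseteq X$ consist of the simplices with at most $k$ vertices outside $S_0$. Then $X_k$ is obtained from $X_{k-1}$ by attaching $\sigma*X(A\sigma,S_0)$ along $\partial\sigma*X(A\sigma,S_0)$, for each simplex $\sigma\subseteq S\setminus S_0$ with $k$ vertices.

The first $r-1$ pairs in (2) give $\rho(A,Bx_r)\ge r-1$. For $1\le k\le d+1$, Lemma 1 then gives
$$\rho(A\sigma,Bx_r)\ \ge\ r-1-k\ \ge\ 2(d-k)+s+2 .$$
So $X(A\sigma,S_0)$ is $(d-k)$-connected, by induction if $k\le d+1$ and vacuously otherwise. By (3), every pair $(X_k,X_{k-1})$ is $d$-connected, and hence so is $(X,X_0)$. ∎

A Witt theorem follows.

**Lemma 3.** *Let $A$ be a frame, $S$ a coset of $A^\perp$, and $p\ge0$. Suppose $\rho(A,A)\ge 2p+s+2$. Consider the tuples $(v_0,\dots,v_p)$ in $S$ for which $Av_0\cdots v_p$ is a frame. The Gram matrix $(h(v_j,v_l))$ gives a bijection from the $G_A$-orbits of such tuples to the set of all alternating matrices of size $p+1$ over $R$.*

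*Proof.* For $p=0$ we must show that the vertices of $X(A,S)$ form exactly one orbit. This complex is nonempty and connected by Lemma 2. If $\{v,w\}$ is an edge, then $Avw$ is a frame, so some $z\in S$ has $h(z,v)=h(z,w)=1$. By (1), the elements $T_{z-v}$ and $T_{z-w}$ of $G_A$ send $v$ and $w$, respectively, to $z$. Thus adjacent vertices lie in the same orbit, and so all vertices do.

Let $p>0$. By induction, the orbits of the initial segments $\tau=(v_0,\dots,v_{p-1})$ correspond to the alternating matrices of size $p$. Fix $\tau$. The vectors $v_p\in S$ with any prescribed pairings with $\tau$ form a coset of $(A\tau)^\perp$. Lemma 1 gives $\rho(A\tau,A\tau)\ge s+2$. By the case $p=0$, the vectors of this coset that extend the frame $A\tau$ form exactly one $G_{A\tau}$-orbit. ∎

## 4. Stability

For a subgroup $P\subseteq G$, let $H_*(G,P)$ be the integral homology of the quotient of their bar complexes. Conjugation by an element of $G$ is the identity on $H_*(G)$. Conjugation by an element of $P$ is the identity on $H_*(G,P)$, because the usual chain homotopy preserves the chains of $P$.

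**Theorem B.** *If $Au$ is a frame and $\rho(A,Au)\ge 3i+s+2$, then $H_i(G_A,G_{Au})=0$.*

*Proof.* We use induction on $i$, for all frames at once. The case $i=0$ is trivial. Let $i\ge1$, and put
$$m=3i+s+2,\qquad G=G_A,\qquad P=G_{Au}.$$
Let $S=u+A^\perp$ and $S'=\{v\in S: h(u,v)=1\}$. The set $S'$ is a coset of $(Au)^\perp$. The group $G$ acts on $X=X(A,S)$, and $P$ acts on the subcomplex $Y=X(Au,S')$. By Lemma 1,
$$\rho(A,A)\ge\rho(Au,Au)\ge m-1\ge 2i+s+2 .$$
So $X$ and $Y$ are $i$-connected by Lemma 2, and Lemma 3 applies to both actions for all $p\le i$.

**Step 1.** *If $0\le p\le i$ and $\sigma$ is a simplex of $Y$ with at most $p+1$ vertices, then*
$$\rho(A\sigma,A\sigma u)\ge m-1-2p. \tag{4}$$

Choose $v\in\sigma$. Lemma 1 gives $\rho(A,Auv)\ge m-1$. Let $x_j\in A^\perp$ and $y_j\in(Auv)^\perp$ be $m-1$ pairs as in (2). The vector $u-v$ lies in $A^\perp$, is orthogonal to every $y_j$, and satisfies $h(u-v,v)=1$. Replacing $x_j$ by $x_j-h(x_j,v)(u-v)$ therefore shows that
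$$\rho(Av,Auv)\ge m-1. \tag{5}$$
Now add the other vertices of $\sigma$ to both arguments and apply Lemma 1.

**Step 2.** *For every vertex $v$ of $Y$, the map $H_i(G_{Av},G_{Auv})\to H_i(G,P)$ induced by inclusion is onto.*

Let $C_*(X)$ be the ordered chain complex, which computes $H_*(X)$. A basis of $C_p(X)$ consists of the tuples $(v_0,\dots,v_p)$ of vertices spanning a simplex, with repetitions allowed. Define $C_*(Y)$ in the same way.

Let $p\le i$. By Lemma 3, the $G$-orbits on the basis of $C_p(X)$ are classified by the pattern of repetitions and the Gram matrix of the distinct entries, and all such data occur. The same holds for the $P$-orbits on the basis of $C_p(Y)$. Hence *the inclusion $Y\subseteq X$ induces a bijection between these two sets of orbits.*

Let $F$ be a free resolution of $\mathbb Z$ over $\mathbb ZG$, hence also over $\mathbb ZP$. Put
$$D=\operatorname{Cone}\bigl(F\otimes_P C_*(Y)\longrightarrow F\otimes_G C_*(X)\bigr).$$
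Since $Y$ and $X$ are $i$-connected, the augmentations identify the homology of the source and target with $H_*(P)$ and $H_*(G)$ in degrees at most $i$. By the five lemma, $H_i(D)\cong H_i(G,P)$.

Filter $D$ by the degree $p$ in $C_*$. The bijection of orbits and Shapiro's lemma show that the resulting first quadrant spectral sequence has
$$E^1_{p,q}=\bigoplus H_q(G_{A\sigma},G_{A\sigma u})\qquad\text{for }p\le i.$$
The sum is over representatives of the $P$-orbits on the basis of $C_p(Y)$, and $\sigma$ is the set of entries of the representative.

For $1\le p\le i$ we have $m-1-2p\ge 3(i-p)+s+2$. So (4) and the induction hypothesis give $E^1_{p,i-p}=0$. Hence the edge map $E^1_{0,i}\to H_i(D)$ is onto. There is one orbit of vertices, and taking $v$ as its representative identifies the edge map with the stated one.

**Step 3.** *Every class $\xi\in H_i(G,P)$ is zero.*

By Lemma 3, $Y$ has an edge $\{v,w\}$ with $h(v,w)=1$. Put $K=G_{Auvw}$. By (5) and Lemma 1, $\rho(Auv,Auvw)\ge m-3$. So $H_{i-1}(G_{Auv},K)=0$ by induction. By the exact sequence of a triple and Step 2, both maps in
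$$H_i(G_{Av},K)\longrightarrow H_i(G_{Av},G_{Auv})\longrightarrow H_i(G,P)$$
are onto. Thus $\xi$ is represented by a bar chain $c$ of $G_{Av}$ whose boundary is a chain of $K$.

Put $a=u-v$ and $b=v-w$. Then
$$a\in A^\perp,\qquad b\in(Au)^\perp,\qquad h(a,b)=1.$$
Let $\Gamma\subseteq G$ be generated by $T_a$ and $T_b$. It commutes with $K$, because $K$ fixes $a$ and $b$. Also $T_aT_b(a)=T_a(a-b)=-b$, so $T_a$ and $T_b$ are conjugate in $\Gamma$.

Let $\Gamma$ act on the bar chains of $G$ by conjugation. It fixes $\partial c$, so we can define
$$\phi:\Gamma\to H_i(G),\qquad \phi(g)=[gc-c].$$
This is a homomorphism, since $gg'c-c=g(g'c-c)+(gc-c)$ and $g$ acts trivially on $H_i(G)$. Its target is abelian, so
$$\phi(T_a)=\phi(T_b).$$

Map both sides to $H_i(G,P)$. By (1), $T_a$ conjugates $G_{Av}$ to $P$. Hence $T_ac$ is a chain of $P$, and $\phi(T_a)$ maps to $-\xi$. On the other hand $T_b\in P$, so $\phi(T_b)$ maps to $T_b\xi-\xi=0$. Therefore $\xi=0$. ∎

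**Proof of Theorem A.** Take $V=R^{2n}\perp\langle e,f\rangle$ with $h(e,f)=1$. The stabilization map is the composite of the inclusions
$$\mathrm{Sp}_{2n}(R)=G_{ef}\ \subseteq\ G_e\ \subseteq\ G_\varnothing=\mathrm{Sp}_{2n+2}(R).$$
The standard basis shows that $\rho(e,ef)\ge 2n$ and $\rho(\varnothing,e)\ge 2n+1$. By Theorem B and the universal coefficient theorem,
$$H_j(G_e,G_{ef};L)=0\quad\text{if } 2n\ge 3j+s+2,$$
$$H_j(G_\varnothing,G_e;L)=0\quad\text{if } 2n\ge 3j+s+1.$$
Taking $j=i$ shows that both inclusions are surjective on $H_i(-;L)$ if $2n\ge 3i+s+2$.

The first inclusion is always injective on homology, since the action of $G_e$ on $e^\perp/Re\cong R^{2n}$ gives a retraction onto $G_{ef}$. Taking $j=i+1$ shows that the second is injective on $H_i(-;L)$ if $2n\ge 3i+s+4$. ∎

## Appendix. The poset of isotropic sequences

Let $\mathcal{IU}(R^{2n})$ be the poset of nonempty frames with pairwise orthogonal entries, ordered by the subsequence relation. For such a frame $x$, possibly empty, let $\mathcal{IU}(R^{2n})_x$ consist of the nonempty $y$ with $yx\in\mathcal{IU}(R^{2n})$.

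Mirzaii and van der Kallen [5] show that this poset is $\lfloor (n-s-|x|-2)/2\rfloor$-connected. Their bound is contained in the following one, which comes from Lemma 2 by a link argument of the kind described in [4].

**Proposition.** *If $d\ge-1$ and $2n-2|x|\ge 4d+s+4$, then $\mathcal{IU}(R^{2n})_x$ is $d$-connected.*

*Proof.* For a frame $A$ in $V=R^{2n}$, let $I(A)\subseteq X=X(A,A^\perp)$ consist of the simplices with pairwise orthogonal vertices. We show by induction on $d$ that $I(A)$ is $d$-connected if $\rho(A,A)\ge 4d+s+4$. By Lemma 2, $X$ is $d$-connected. It has the same vertices as $I(A)$, which settles $d=-1$.

Let $d\ge0$. Call a vertex of a simplex *bad* if it pairs nontrivially with another vertex of that simplex. Filter $X$ by the number $k$ of bad vertices. Stage $0$ is $I(A)$, and $k=1$ does not occur. At stage $k\ge2$ we attach $\sigma*I(A\sigma)$ along $\partial\sigma*I(A\sigma)$, for each simplex $\sigma$ with $k$ vertices, all of them bad.

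For $2\le k\le d+2$, Lemma 1 gives
$$\rho(A\sigma,A\sigma)\ge 4d+s+4-2k\ge 4(d+1-k)+s+4.$$
So $I(A\sigma)$ is $(d+1-k)$-connected for all $k\ge2$, by induction or vacuously. By (3), the pair $(X,I(A))$ is $(d+1)$-connected. Hence $I(A)$ is $d$-connected.

Now $\rho(x,x)\ge 2n-2|x|$ by Lemma 1, so $I(x)$ is $d$-connected. In the same way, the link $I(x\tau)$ of each simplex $\tau$ with $k$ vertices is $(d-k)$-connected. For any simplicial complex with these two properties, the semisimplicial set of totally ordered simplices is $d$-connected [8, Proposition 2.14]. For $I(x)$, its face poset is $\mathcal{IU}(R^{2n})_x$. ∎
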